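\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage{enumerate}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Large powers with all positive coefficients]
{An elementary proof of the characterization of polynomials whose large powers have all positive coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tan and To characterized the homogeneous real polynomials $p$ such that, for every homogeneous
polynomial $q$ positive on the positive orthant, the products $p^mq$ eventually have all positive
coefficients. Their proof rests on the Hermitian Positivstellensatz of Catlin-D'Angelo.
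We give a short self-contained proof, which uses Taylor's formula, Stirling's formula and
dominated convergence. It treats all coefficients and any number of variables by a single argument,
and so also proves the theorems of P\'olya and De Angelis.
\end{abstract}

\maketitle

\section{Introduction and main result}\label{sec: intro}

A polynomial with positive coefficients is visibly positive on the positive orthant, and several
classical theorems provide a converse after multiplication by a large power of a fixed polynomial.
P\'olya \cite{Polya28} showed that a homogeneous polynomial which is positive on the standard simplex
acquires positive coefficients when multiplied by a large power of $x_1+\cdots+x_n$.
De Angelis \cite[Theorem 6.6]{Deangelis03} determined the polynomials in one variable whose large powers
have only positive coefficients. Tan and To \cite{TT18} found a common generalization of these two results.

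In this paper, we give a direct proof of the theorem of Tan and To. To state it, let $n\geq 1$ and
$\R_+^n:=[0,\infty)^n$. For a multi-index $I$, put $|I|:=I_1+\cdots+I_n$ and
$x^I:=x_1^{I_1}\cdots x_n^{I_n}$. A homogeneous polynomial of degree $d$
\emph{has all positive coefficients} if every monomial $x^I$ with $|I|=d$ occurs in it with a positive
coefficient. We write $U(1)\cdot\R_+^n$ for the set of points $e^{i\alpha}x\in\C^n$ with $\alpha\in\R$ and
$x\in\R_+^n$. The first and second partial derivatives of $p$ are denoted by $p_j$ and $p_{jk}$.

\begin{theorem}[Tan-To {\cite[Theorem 1.1]{TT18}}]\label{thm: main}
For a nonconstant homogeneous polynomial $p\in\R[x_1,\dots,x_n]$, statements (a) and (b) below are equivalent.
\begin{enumerate}[(a)]
\item The following three conditions hold.
\begin{description}
\item[(Pos1)] $p$ is positive at each of the $n$ standard basis vectors.
\item[(Pos2)] $p_j(x)>0$ whenever $1\le j\le n$, $x\in\R_+^n\setminus\{0\}$ and $x_j=0$.
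\item[(Pos3)] $|p(z)|<p(|z_1|,\dots,|z_n|)$ whenever $z\in\C^n\setminus(U(1)\cdot\R_+^n)$.
\end{description}
\item If $q\in\R[x_1,\dots,x_n]$ is homogeneous and positive on $\R_+^n\setminus\{0\}$, then $p^mq$ has
all positive coefficients for all sufficiently large integers $m$.
\end{enumerate}
\end{theorem}

The substance of the theorem is the implication (a)$\implies$(b). In \cite{TT18}, one attaches a Hermitian
polynomial to $p$, and verifies a strong pseudoconvexity condition and a global Cauchy-Schwarz inequality
with the help of a theorem of De Angelis \cite[Theorem 6.11]{Deangelis94}. One then applies the
Positivstellensatz of Catlin-D'Angelo \cite{CD99}, whose proof uses the Bergman kernel.
Tan and To also gave a more elementary proof of the latter result, through the asymptotics of an integral
operator \cite{TT16}, and their toric extension \cite{TT19} of Theorem \ref{thm: main} again relies on it.
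Scheiderer and Tan \cite{ST17} proved (b) algebraically, but under the hypothesis that some odd power of $p$
is already known to have all positive coefficients. We know of no earlier proof of (a)$\implies$(b) for
$n\geq3$ that avoids the Hermitian theory.

The closest relatives of our argument are the saddle point arguments in one variable (the case $n=2$, $q=1$)
of De Angelis \cite{Deangelis03}, Bergweiler-Eremenko-Sokal \cite{BES14} and Michelen-Sahasrabudhe \cite{MS20}.
The difficulty with this method is that the Gaussian approximation degenerates for exponents near the
boundary of the Newton polytope. In one variable, this can be handled by treating several ranges of
exponents separately, as in \cite{MS20}. In several variables, an exponent may approach several facets at
unrelated rates.

Two devices let us dispense with such ranges. First, we read off the coefficients of $p^mq$ from
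$qe^{mp}$. This removes all logarithms and affine charts, and lets us prescribe the saddle point equations
exactly. The saddle point analysis of exponentials of polynomials goes back to Hayman \cite{Hayman56}.
Second, we expand $p(z)$ around a positive point $x$ in powers of $z-x$, instead of in powers of the angles
$\arg z_j$. Each small coordinate of $x$ then contributes a Poisson factor. This factor can be integrated
exactly, so the rate at which the coordinate tends to zero is irrelevant.
The proof uses none of the results cited above. It proceeds by compactness, and gives no explicit
threshold for $m$.

The paper is organized as follows. In Section \ref{sec: tori}, we estimate $p$ on the tori
$\{z : |z_j|=x_j \text{ for all } j\}$. In Section \ref{sec: proof}, we deduce Theorem \ref{thm: main}.

\section{Homogeneous polynomials on tori}\label{sec: tori}

In this section, $p$ is a homogeneous real polynomial of degree $d\geq1$ satisfying (Pos1), (Pos2) and
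(Pos3), and $a\in\R_+^n$ is a fixed point with $a_n>0$. We set
\[
A:=\{j : a_j>0\},\qquad B:=\{j : a_j=0\},\qquad T:=[-\pi,\pi]^{n-1}\times[-\pi/d,\pi/d].
\]
For $\theta\in\R^n$, we write $\theta_A:=(\theta_j)_{j\in A}$, and similarly $\theta_B$. For $x\in\R_+^n$ and
$w\in\C^n$, we write $xe^{w}:=(x_1e^{w_1},\dots,x_ne^{w_n})$. The Euclidean norm is denoted by $\|\cdot\|$.
Consider the quadratic form on $\R^A$ given by
\[
H(v):=\sum_{j\in A}a_jp_j(a)v_j^2+\sum_{j,k\in A}a_ja_kp_{jk}(a)v_jv_k .
\]
For $x\in\R_+^n$ and $\theta\in T$, we define
\begin{align*}
\Delta(x,\theta)&:=p(xe^{i\theta})-p(x),\\
M(x,\theta)&:=i\sum_{j\in A}x_jp_j(x)\theta_j-\frac12H(\theta_A)+\sum_{j\in B}x_jp_j(x)(e^{i\theta_j}-1),\\
\rho(x,\theta)&:=(x_1\theta_1^2+\cdots+x_n\theta_n^2)^{1/2}.
\end{align*}
The aim of this section is to show that $M$ is a good model for $\Delta$.

\begin{proposition}\label{prop: model}
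(i) We have $\Delta=M+o(\rho^2)$ as $(x,\theta_A)\to(a,0)$, uniformly in $\theta_B$.
\par\noindent
(ii) There exists $c>0$ such that $\re M\le-c\rho^2$ and $\re\Delta\le-c\rho^2$ for all $\theta\in T$ and all
$x\in\R_+^n$ sufficiently close to $a$.
\end{proposition}

We need two lemmas. Part (i) of the first one is also observed in \cite{TT18}.

\begin{lemma}\label{lem: max}
(i) $p$ is positive on $\R_+^n\setminus\{0\}$.
\par\noindent
(ii) $\re p(z)\le p(|z_1|,\dots,|z_n|)$ for all $z\in\C^n$.
\par\noindent
(iii) $\re p(ae^{i\theta})<p(a)$ for all $\theta\in T$ with $\theta_A\neq0$.
\end{lemma}

\begin{proof}
On the coordinate axes, (i) follows from (Pos1). If $x\in\R_+^n$ has at least two nonzero coordinates, then changing
the sign of one of them gives a point $z\notin U(1)\cdot\R_+^n$, and $p(x)>|p(z)|$ by (Pos3). This proves (i).

Outside $U(1)\cdot\R_+^n$, the inequalities in (ii) and (iii) follow from (Pos3). On this set, (ii) follows
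from (i) and homogeneity. Finally, let $\theta\in T$ with $\theta_A\neq0$ and
$ae^{i\theta}\in U(1)\cdot\R_+^n$. Then $e^{i\theta_j}=e^{i\theta_n}$ for all $j\in A$, which forces
$\theta_n\neq0$. Thus $0<|d\theta_n|\le\pi$, and $\re p(ae^{i\theta})=p(a)\cos(d\theta_n)<p(a)$.
\end{proof}

The next lemma is a variant of \cite[Theorem 6.11]{Deangelis94}. We prove it by the standard device of
examining the first nonlinear Taylor term.

\begin{lemma}\label{lem: H}
The quadratic form $H$ is positive definite.
\end{lemma}

\begin{proof}
Let $0\neq v\in\R^A$, and extend $v$ by zero to a vector in $\R^n$. The entire function $g(s):=p(ae^{sv})$ has
real Taylor coefficients, and $g''(0)=H(v)$. By Lemma \ref{lem: max}(iii), we have $\re g(i\tau)<g(0)$ for
small real $\tau\neq0$, so $g$ is not affine. Hence
\[
g(s)=g(0)+g'(0)s+\gamma s^k+O(|s|^{k+1})
\]
for some $k\geq2$ and some real $\gamma\neq0$. By Lemma \ref{lem: max}(ii), we have
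$g(\re s)-\re g(s)\geq0$. Put $s=\varepsilon e^{i\varphi}$, divide by $\varepsilon^k$ and let
$\varepsilon\to0^+$. This gives
\[
\gamma\,(\cos^k\varphi-\cos k\varphi)\geq0\quad\text{for all }\varphi\in\R.
\]
The choice $\varphi=\pi/k$ shows that $\gamma>0$. The choice $\varphi=2\pi/k$ then shows that
$\cos^k(2\pi/k)\geq1$, so that $k=2$. Thus $H(v)=2\gamma>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: model}]
(i) Let $(x,\theta_A)\to(a,0)$. Then $\rho\to0$, since $x_j\to0$ for $j\in B$. Put
$h_j:=x_j(e^{i\theta_j}-1)$, so that $|h_j|\le x_j|\theta_j|\le\sqrt{x_j}\,\rho$. By Taylor's formula,
\begin{equation}\label{eq: taylor}
\Delta=\sum_{j=1}^np_j(x)h_j+\frac12\sum_{j,k=1}^np_{jk}(x)h_jh_k+O(\rho^3).
\end{equation}
For $j\in B$, we have $h_j=o(\rho)$. For $j\in A$, we have $\theta_j=O(\rho)$, and hence
\[
h_j=ix_j\theta_j-\tfrac12a_j\theta_j^2+o(\rho^2)=ia_j\theta_j+o(\rho).
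\]
Therefore, up to errors $o(\rho^2)$, the terms with $j\in A$ in the first sum of \eqref{eq: taylor} are
$ix_jp_j(x)\theta_j-\frac12a_jp_j(a)\theta_j^2$, and the second sum is
$-\sum_{j,k\in A}a_ja_kp_{jk}(a)\theta_j\theta_k$. Leaving the terms with $j\in B$ in the first sum unchanged,
we obtain (i).

(ii) We have
\[
\re M=-\frac12H(\theta_A)-\sum_{j\in B}x_jp_j(x)(1-\cos\theta_j).
\]
Here $H$ is positive definite by Lemma \ref{lem: H}, $p_j(a)>0$ for $j\in B$ by (Pos2), and
$1-\cos\theta_j\geq2\theta_j^2/\pi^2$. So there exists $c>0$ such that $\re M\le-2c\rho^2$ for all
$\theta\in T$ and all $x$ near $a$. By (i), there exists $\delta>0$ such that $\re\Delta\le-c\rho^2$ whenever
$\|\theta_A\|\le\delta$ and $x$ is near $a$. On the compact set $\{\theta\in T:\|\theta_A\|\geq\delta\}$, we have
$\re\Delta(a,\theta)<0$ by Lemma \ref{lem: max}(iii). Hence, for $x$ near $a$, the function $\re\Delta$ is at
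most a fixed negative constant on this set, while $\rho$ is bounded. Decreasing $c$, we obtain (ii).
\end{proof}

\section{Proof of Theorem \ref{thm: main}}\label{sec: proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $d\geq1$ be the degree of $p$.

\medskip\noindent
$\underline{\text{(a)}\implies\text{(b)}}$:
Suppose that (a) holds, and that (b) fails for some $q$ of degree $r\geq0$. Then, for infinitely many $m$,
there is a multi-index $I=I(m)$ with $|I|=md+r$ whose coefficient $b_m$ in $p^mq$ satisfies $b_m\le0$.
All limits below are taken along these values of $m$.

\medskip\noindent
\emph{Step 1: the torus.} Put $\lambda_j:=I_j+1\geq1$. By Lemma \ref{lem: max}(i) and homogeneity, there exists
$\kappa>0$ such that $p(x)\geq\kappa\sum_jx_j^d$ on $\R_+^n$. So the function
$mp(x)-\sum_j\lambda_j\log x_j$ tends to $+\infty$ as $x$ leaves every compact subset of $(0,\infty)^n$.
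It therefore attains its minimum at some point $x=x(m)\in(0,\infty)^n$, where
\begin{equation}\label{eq: saddle}
mx_jp_j(x)=\lambda_j\quad\text{for }1\le j\le n.
\end{equation}
Summing over $j$ and using Euler's identity, we get $md\cdot p(x)=md+r+n$. Thus $p(x)\to1$, and the points
$x$ are bounded. Passing to a subsequence, we may assume that $x\to a\in\R_+^n$, where $p(a)=1$.
In particular $a\neq0$, and we renumber the variables so that $a_n>0$. We now use the notation of
Section \ref{sec: tori} for this point $a$.

\medskip\noindent
\emph{Step 2: the coefficient as an integral.} For $\theta\in T$, let
\[
F_m(\theta):=q(xe^{i\theta})\exp\big(m\Delta(x,\theta)-iI\cdot\theta\big).
\]
In the power series of $q(z)e^{mp(z)}=\sum_{k\geq0}m^kp(z)^kq(z)/k!$, the coefficient of $z^I$ is $m^mb_m/m!$,
and every monomial $z^K$ that occurs satisfies $|K|\equiv|I|\pmod d$. For such $K\neq I$, we have
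$\int_Te^{i(K-I)\cdot\theta}\,d\theta=0$, because either $K_j\neq I_j$ for some $j<n$, or $K_n-I_n$ is a nonzero
multiple of $d$. Termwise integration thus gives
\begin{equation}\label{eq: coefficient}
\int_TF_m\,d\theta=\vol(T)\,e^{-mp(x)}\,x^I\,\frac{m^m}{m!}\,b_m\le0.
\end{equation}

\medskip\noindent
\emph{Step 3: the model integral.} By \eqref{eq: saddle}, we have
\begin{align*}
G_m(\theta)&:=\exp\Big(mM(x,\theta)-iI\cdot\theta-i\sum_{j\in A}\theta_j\Big)\\
&\phantom{:}=e^{-mH(\theta_A)/2}\prod_{j\in B}\exp\big(\lambda_j(e^{i\theta_j}-1)-iI_j\theta_j\big).
\end{align*}
The integral of the first factor with respect to $\theta_A$ is asymptotic to a positive constant times
$\prod_{j\in A}m^{-1/2}$, as one sees by substituting $u=\sqrt m\,\theta_A$. For $j\in B$, we have $j\neq n$,
so $\theta_j$ ranges over $[-\pi,\pi]$. The integral of the corresponding factor is
\[
2\pi e^{-\lambda_j}\frac{\lambda_j^{I_j}}{I_j!}
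=2\pi e^{-\lambda_j}\frac{\lambda_j^{\lambda_j}}{\lambda_j!}
\geq\frac{2\pi}{e\sqrt{\lambda_j}}=\frac{2\pi}{e\sqrt{mx_jp_j(x)}},
\]
by Stirling's bound $\lambda!\le e\sqrt\lambda\,(\lambda/e)^\lambda$, which holds for all integers $\lambda\geq1$.
Now $x_j\to a_j>0$ for $j\in A$, and $p_j(x)$ is bounded for $j\in B$. Setting
$\sigma_m:=\prod_{j=1}^n\sqrt{mx_j}$, we conclude that
\begin{equation}\label{eq: lower}
\liminf_{m\to\infty}\ \sigma_m\int_TG_m\,d\theta>0.
\end{equation}

\medskip\noindent
\emph{Step 4: the comparison.} Substitute $\theta_j=t_j/\sqrt{mx_j}$ for $1\le j\le n$, so that
$m\rho^2=\|t\|^2$. Then
\[
\sigma_m\int_T\big(F_m-q(a)G_m\big)\,d\theta=\int_{\R^n}R_m(t)\,dt,
\]
where $R_m(t):=F_m(\theta)-q(a)G_m(\theta)$ if $\theta\in T$, and $R_m(t):=0$ otherwise.
By Proposition \ref{prop: model}(ii), we have $|R_m(t)|\le Ce^{-c\|t\|^2}$ for all large $m$, with $C$
independent of $m$ and $t$.

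Fix $t\in\R^n$ and let $m\to\infty$. Then $\theta_A\to0$, and $x_j\to0$ for $j\in B$, so
$xe^{i\theta}\to a$. For those $m$ with $\theta\in T$, Proposition \ref{prop: model}(i) gives
$m(\Delta-M)=o(\|t\|^2)=o(1)$, and hence
\[
\frac{F_m(\theta)}{G_m(\theta)}=q(xe^{i\theta})\exp\Big(m(\Delta-M)+i\sum_{j\in A}\theta_j\Big)=q(a)+o(1).
\]
Since $|G_m|\le1$, it follows that $R_m(t)\to0$. By dominated convergence,
\[
\sigma_m\int_TF_m\,d\theta=q(a)\,\sigma_m\int_TG_m\,d\theta+o(1).
\]
As $q(a)>0$, the right-hand side is positive for large $m$ by \eqref{eq: lower}. This contradicts
\eqref{eq: coefficient}, and so (b) holds.

\medskip\noindent
$\underline{\text{(b)}\implies\text{(a)}}$:
This is the easy direction, and we argue as in \cite{TT18}. Taking $q=1$, choose an odd $m$ such that
$f:=p^m$ has all positive coefficients. Then $f$ and its derivatives $f_j=mp^{m-1}p_j$ are positive on
$\R_+^n\setminus\{0\}$. As $m$ is odd, the same is true of $p$, and hence of each $p_j$. This gives (Pos1)
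and (Pos2).

Let $z\in\C^n\setminus(U(1)\cdot\R_+^n)$. Then $z$ has two nonzero coordinates $z_j$ and $z_k$ with different
arguments. So the monomials $z_k^{md}$ and $z_k^{md-1}z_j$, which both occur in $f$, have different arguments,
and the triangle inequality $|f(z)|\le f(|z_1|,\dots,|z_n|)$ is strict. Taking $m$-th roots gives (Pos3).
\end{proof}

\end{document}
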